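\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{{\bf R}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\e}{\varepsilon}
\newcommand{\f}{{\bf f}}
\newcommand{\h}{{\bf h}}

\title{The Pauli problem for finitely many\\ measurements of the probability density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that no finite set of times has the property that the probability
densities at these times determine every state of a quantum particle.
This holds for the harmonic oscillator. Hence no finite set of fractional
Fourier transforms solves the phase retrieval problem in $L^2(\R)$, which
answers a question left open for four or more angles. It holds also for
Schr\"odinger equations with decaying electromagnetic fields, in the whole space
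or outside a convex obstacle. For any choice of the times we construct
arbitrarily large orthonormal systems with the same densities, and Cantor sets
of such states near any given state. The proof corrects the densities,
infinitely many times, by interference with high velocity beams.
\end{abstract}

\section{Introduction.}

Let $\Omega\subset\R^n$, $n\geq1$, be a smooth bounded obstacle, possibly
empty, and put $X=\R^n\setminus\overline\Omega$. A particle in $X$ is described
by the solution $u(\cdot,t)=U(t)f$, $U(t)=e^{-itH}$, of
\begin{equation}\label{eq:1.1}
i\frac{\partial u}{\partial t}=Hu,\qquad H=(-i\nabla-A(x))^2+V(x),
\end{equation}
\begin{equation}\label{eq:1.2}
u\big|_{\partial\Omega\times\R}=0,\qquad u(\cdot,0)=f\in L^2(X).
\end{equation}
Measuring the position at time $t$ gives the probability density $|U(t)f|^2$.
We ask whether one can choose times $t_1,\dots,t_N$ so that the densities
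$|U(t_j)f|^2$ determine every $f$ up to a constant factor of modulus one.

The most studied case is that of the harmonic oscillator
\begin{equation}\label{eq:1.3}
H=\tfrac12(-\Delta+|x|^2-n),\qquad X=\R^n.
\end{equation}
Then $U(t)$ is the fractional Fourier transform with angle $t$, and the
densities are the quadrature distributions of quantum optics. For $t_1=0$,
$t_2=\pi/2$ the question is due to Pauli [P], and the answer is negative (see
[CH], [V], [Is]). When $n=1$, the densities for all $t$ form the Radon transform
of the Wigner function, and they determine the state [VR]. Reconstruction from
all times in more general one-dimensional potentials was studied in [LR].

Jaming [J] proved that a few angles suffice for several special classes of
functions, and suggested that three suitable angles might suffice in $L^2(\R)$.
Carmeli, Heinosaari, Schultz and Toigo [CHST] disproved this for every triple,
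and left open whether four angles can suffice. For larger sets of angles,
counterexamples are known under arithmetic conditions. If all
$t_j\in\frac\pi m\Z$, one can take $\phi_0\pm i\phi_m$, where $\phi_m$ are the
Hermite functions. Andreys and Jaming [AJ], extending a construction of Janssen
[Ja], treated the finite subsets of a certain countable set of angles. All these
examples rest on symmetries of the oscillator. To our knowledge the question has
remained open for general sets of $N\geq4$ angles, and for general potentials.
Three measurements of a different, non-unitary, kind do suffice [JR].

In this paper we show that the answer is negative for every $N$ and all
$t_1,\dots,t_N$, both for (\ref{eq:1.3}) and for a large class of equations
(\ref{eq:1.1}). No symmetry of $H$ is needed.

We work with beams like those in Eskin's direct proof of the Aharonov-Bohm effect [E].
He uses solutions with a large frequency $k$ that are concentrated near rays.
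Such a beam crosses the fields in time $O(1/k)$ and acquires only a phase, and
this phase shows in the density at the place where the beam meets another wave.
We use similar interference to erase information. Our beams meet the given wave
at one of the times $t_j$, with phases chosen so that they change its density by
a prescribed amount. At the other times they are far away from that wave and
from each other, and their densities there can be made almost the same for all
the states under consideration. Adding an oscillating correction that is
pointwise orthogonal to the current approximation, and iterating, is the scheme
of Nash [N]. High velocity limits of the kind we need were developed in [EW]
and [Ar].

The paper is arranged as follows. The theorems are stated in \S2, and the beams
are studied in \S3. In \S4 we prove that approximate coincidence of the densities
can be corrected to exact coincidence. In \S5 we deduce the non-uniqueness
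theorems.

\section{The non-uniqueness of the state}

For a unit vector $\omega$, let $G_\omega$ be the set of points $x$ such that
the line $x+\R\omega$ does not meet $\overline\Omega$. This is an open subset of
$X$, equal to $\R^n$ if there is no obstacle. Throughout the paper $H$ belongs
to one of two classes.

\medskip
(I) $H$ is the oscillator (\ref{eq:1.3}).

\medskip
(II) $H$ is the Friedrichs extension of the operator (\ref{eq:1.1}) defined on
$C_0^\infty(X)$. The potential $A\in C^\infty(\R^n)$ is real, and the field
$B_{jl}=\partial_jA_l-\partial_lA_j$ satisfies, for some $\kappa>0$ and all
$\gamma$,
\begin{equation}\label{eq:2.1}
|\partial^\gamma B_{jl}(x)|\leq C_\gamma(1+|x|)^{-1-\kappa}.
\end{equation}
The potential $V=V_1+V_2$ is real, $V_1\in L^{p_0}(\R^n)$ with
$2\leq p_0<\infty$, $p_0>n/2$, and $V_2$ is bounded and tends to zero at
infinity. Finally,
\begin{equation}\label{eq:2.2}
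\bigcup_{|\omega|=1}G_\omega\ \ \mbox{has full measure in}\ X.
\end{equation}

Condition (\ref{eq:2.2}) holds if $\Omega=\emptyset$, or if $n\geq2$ and
$\Omega$ is convex. Thus (II) contains the free particle, the Coulomb potential
in $\R^3$, and the Aharonov-Bohm Hamiltonian outside a convex obstacle with
arbitrary flux.

We call functions {\it indistinguishable on} a set $E\subset\R$ if for each
$t\in E$ their densities $|U(t)f|^2$ coincide almost everywhere.

\begin{theorem}\label{theo:2.1}
For every finite $E\subset\R$ and every $M$ there exists an orthonormal system
$f_1,\dots,f_M$ in $L^2(X)$ that is indistinguishable on $E$.
\end{theorem}

The initial states can also be smooth and arbitrary in any ball.

\begin{theorem}\label{theo:2.2}
Let $E$ be finite and $0\notin E$. In case (I) assume that
$E\cap\pi\Z=\emptyset$. For any $f_1,\dots,f_M\in C_0^\infty(X)$ and $R>0$ there
exist $h_1,\dots,h_M\in C^\infty(X)\cap L^2(X)$, indistinguishable on $E$, such
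that $h_\alpha=f_\alpha$ for $|x|<R$.
\end{theorem}

Uniqueness fails near every state, even for some uncountable sets of times.

\begin{theorem}\label{theo:2.3}
Let $\|f\|=1$, $\e>0$, and let $E_0\neq\emptyset$ be finite. There exist a
compact set $E\supset E_0$ without isolated points and a Cantor set of unit
vectors, all within distance $\e$ of $f$, which are pairwise non-proportional
and indistinguishable on $E$.
\end{theorem}

These results come from one approximation theorem. We call a system
$\f=(f_1,\dots,f_M)$, $M\geq2$, {\it balanced} if its members have equal nonzero
norms, and we put
\begin{equation}\label{eq:2.3}
D_t(\f)=\sum_{\alpha<\beta}\int_X\Big|\,|U(t)f_\alpha|^2-|U(t)f_\beta|^2\Big|\,dx.
\end{equation}
This function is continuous in $(t,\f)$, because
\begin{equation}\label{eq:2.4}
\big\|\,|v|^2-|w|^2\big\|_{L^1}\leq(\|v\|+\|w\|)\,\|v-w\|.
\end{equation}

\begin{theorem}\label{theo:2.4}
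Let $E\subset\R$ and $\mathcal K\subset L^2(X)$ be finite sets, let $\f$ be
balanced, and let $\e>0$. There exists a balanced system $\h$,
indistinguishable on $E$, such that $\|h_1\|\geq\|f_1\|$ and, for all $\alpha$,
\begin{equation}\label{eq:2.5}
\|h_\alpha-f_\alpha\|\leq\sum_{t\in E}\big(MD_t(\f)\big)^{1/2}+\e,
\end{equation}
\begin{equation}\label{eq:2.6}
|(h_\alpha-f_\alpha,\varphi)|\leq\e,\qquad\varphi\in\mathcal K.
\end{equation}
If the $f_\alpha$ are pairwise orthogonal, then $\h$ can be chosen with the same
property.
\end{theorem}

In case (I) we have $U(t+\pi)f(x)=U(t)f(-x)$. Therefore in the proofs we may,
and shall, assume in this case that no two points of a finite set $E$ are
congruent modulo $\pi$.

\section{The high velocity beams}

We extend functions on $X$ by zero, and $\|\cdot\|$ is the norm of $L^2(\R^n)$.
Let $\hat w(\xi)=(2\pi)^{-n/2}\int e^{-ix\cdot\xi}w(x)\,dx$. For real $c\neq0$
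define the unitary operator
$$
F_cw(x)=|c|^{-n/2}\hat w(x/c).
$$
The next lemma contains everything about $H$ that will be used in \S4.

\begin{lemma}\label{lma:3.1}
Let $W=U(\tau)$. In case (I) let $c=\sin\tau$, in case (II) let $c=2\tau$, and
assume that $c\neq0$. For each unit vector $\omega$ there exist functions
$g_\pm(x)$ with $|g_\pm|=1$ such that for every $w\in L^2(G_\omega)$
\begin{equation}\label{eq:3.1}
\lim_{k\to\pm\infty}\Big\|\,\big|W(e^{ik\omega\cdot x}w)\big|
-\big|F_c(e^{ik\omega\cdot x}g_\pm w)\big|\,\Big\|=0.
\end{equation}
\end{lemma}

We prove it separately for the two classes.

\subsection{The case of the harmonic oscillator}

By Mehler's formula, the kernel of $U(\tau)$ is a constant of modulus
$(2\pi|\sin\tau|)^{-n/2}$ multiplied by
$$
\exp\Big(i\,\frac{(|x|^2+|y|^2)\cos\tau-2x\cdot y}{2\sin\tau}\Big).
$$
Hence the norm in (\ref{eq:3.1}) vanishes for all $k$ if
$g_\pm=\exp(\frac i2|x|^2\cot\tau)$. \qed

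\subsection{The case of electromagnetic fields and an obstacle}

Fix the sign of $k$, and let $\sigma$ be the sign of $k\tau$. Put
$$
A^\sigma_l(x)=-\int_0^{\sigma\infty}\sum_{j=1}^n\omega_jB_{jl}(x+s\omega)\,ds.
$$
By (\ref{eq:2.1}), $A^\sigma$ and its derivatives are bounded, and their values
at $x+r\omega$ tend to zero as $r\to\sigma\infty$ for each $x$. Antisymmetry of
$B$ gives $\omega\cdot A^\sigma=0$. The identity
$\partial_mB_{jl}-\partial_lB_{jm}=\partial_jB_{ml}$ gives
$\partial_mA^\sigma_l-\partial_lA^\sigma_m=B_{ml}$. Consequently
$A^\sigma=A+\nabla\Phi$ with a smooth real function $\Phi$, and
$H^\sigma=e^{i\Phi}He^{-i\Phi}$ is the operator (\ref{eq:1.1}) with $A^\sigma$
in place of $A$.

We claim that for $v\in L^2(G_\omega)$
\begin{equation}\label{eq:3.2}
\big\|e^{-i\tau H^\sigma}(e^{ik\omega\cdot x}v)
-e^{i\tau\Delta}(e^{ik\omega\cdot x}v)\big\|\to0\quad\mbox{as }|k|\to\infty.
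\end{equation}
By density it is enough to take $v\in C_0^\infty(G_\omega)$. The free solution is
$$
\psi(x,s)=e^{ik\omega\cdot x-ik^2s}\,y(x-2ks\omega,s),\qquad
y(\cdot,s)=e^{is\Delta}v.
$$
The functions $y(\cdot,s)$, $|s|\leq|\tau|$, form a bounded set in the Schwartz
space. The closed set $\mbox{supp}\,v+\R\omega$ is disjoint from
$\overline\Omega$. Choose a smooth function $\chi$ that vanishes near
$\overline\Omega$ and is such that $K=\mbox{supp}\,(1-\chi)$ is compact and
disjoint from $\mbox{supp}\,v+\R\omega$. If $\Omega=\emptyset$, take $\chi=1$.
Then $\chi\psi(\cdot,s)$ belongs to the domain of $H^\sigma$, and
$$
\Big(H^\sigma-i\frac\partial{\partial s}\Big)\chi\psi
=[-\Delta,\chi]\psi+\big(2iA^\sigma\cdot\nabla+i\,\mbox{div}A^\sigma
+|A^\sigma|^2+V\big)\chi\psi.
$$
Since $\omega\cdot A^\sigma=0$, no factor $k$ appears in the second term. Put
$Y=|y|+|\nabla y|$ and $Z=|A^\sigma|+|\mbox{div}A^\sigma|+|V|$. For $|k|\geq1$
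the norm of the right hand side is at most
\begin{equation}\label{eq:3.3}
C|k|\,\|Y(\cdot,s)\|_{L^2(K-2ks\omega)}+C\,\|Z(\cdot+2ks\omega)\,Y(\cdot,s)\|.
\end{equation}

We integrate (\ref{eq:3.3}) over $s$ between $0$ and $\tau$. The second term is
bounded uniformly in $k$ and $s$, and it tends to zero for each $s\neq0$.
For $V_1$ this follows from H\"older's inequality and approximation of $V_1$ by
functions with compact support. So the integral of the second term tends to zero.

In the integral of the first term substitute $r=ks$. The new integrand is
$$
C\,\|Y(\cdot,r/k)\|_{L^2(K-2r\omega)}\leq C'(1+|r|)^{-2}.
$$
It tends to zero for each $r$, because $y(\cdot,r/k)\to v$ in $H^1$ and $v$
vanishes near $K-2r\omega$. This integral therefore tends to zero as well.
Moreover $\chi\psi(\cdot,0)=\psi(\cdot,0)$ and
$\|(1-\chi)\psi(\cdot,\tau)\|\to0$. Now Duhamel's formula gives (\ref{eq:3.2}).

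Apply (\ref{eq:3.2}) to $v=e^{i\Phi}w$. For any $z\in L^2$ we have
$|e^{i\tau\Delta}z|=|F_{2\tau}(e^{i|x|^2/4\tau}z)|$. Hence (\ref{eq:3.1}) holds
with $g_\pm=\exp(i\Phi+i|x|^2/4\tau)$. \qed

\subsection{Diverging beams}

A quadratic phase makes the far density of a beam independent of the position,
the shape and the remaining phase of its source. For a box
$Q=\prod_{j=1}^n[b_j,b_j+\ell_j]$ and a real $\mu\neq0$ put
$$
q_Q(x)=\sum_{j=1}^n\frac{(x_j-b_j)^2}{2\ell_j},\qquad
\Pi_\mu=|\mu|^{-n/2}\,{\bf 1}_{\mu[0,1]^n}.
$$

\begin{lemma}\label{lma:3.2}
Let $a$ be a measurable function with $|a|=(m/|Q|)^{1/2}{\bf 1}_Q$, $m>0$. Then
$$
\lim_{\mu\to\pm\infty}\Big\|\,\big|F_1(e^{i\mu q_Q}a)\big|-m^{1/2}\Pi_\mu\Big\|=0.
$$
\end{lemma}

{\bf Proof:}
Let $T_\mu=\exp\big(\frac i{2\mu}\sum_j\ell_j\partial_j^2\big)$. Completing the
square in the Fourier integral gives
$$
\big|F_1(e^{i\mu q_Q}a)(\xi)\big|=|Q|^{1/2}|\mu|^{-n/2}|T_\mu a(z)|,\qquad
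z_j=b_j+\ell_j\xi_j/\mu.
$$
Also $m^{1/2}\Pi_\mu(\xi)=|Q|^{1/2}|\mu|^{-n/2}|a(z)|$. After the change of
variables $\xi\mapsto z$, the norm in question equals
$\|\,|T_\mu a|-|a|\,\|$. It tends to zero since $T_\mu\to I$ strongly. \qed

\section{The proof of the approximation theorem}

The main step is to equalize the densities at one time while almost preserving
the discrepancies at the other times.

\begin{lemma}\label{lma:4.1}
Let $E,\mathcal K,\f,\e$ be as in Theorem \ref{theo:2.4}, and let $t\in E$.
There exists a balanced system $\h$ with $\|h_1\|\geq\|f_1\|$ that satisfies
(\ref{eq:2.6}) and
\begin{equation}\label{eq:4.1}
D_t(\h)\leq\e,\qquad D_{t'}(\h)\leq D_{t'}(\f)+\e\quad\mbox{for }t'\in E,
\end{equation}
\begin{equation}\label{eq:4.2}
\|h_\alpha-f_\alpha\|\leq\big(MD_t(\f)\big)^{1/2}+\e.
\end{equation}
If $\f$ is orthogonal, then $\h$ can be chosen orthogonal.
\end{lemma}

The proof occupies subsections 4.1--4.3. We fix a small $\eta>0$. Then we
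choose, in this order, a finite family of boxes and three large numbers
$P,\lambda,k$. The constants $C$ depend only on $M$ and $\|f_1\|$. Boxes are
called disjoint if their interiors are disjoint.

\subsection{The correction at the time $t$}

Put
$$
u_\alpha=U(t)f_\alpha,\qquad\rho=\max_\alpha|u_\alpha|^2,\qquad
d_\alpha=\rho-|u_\alpha|^2\geq0.
$$
Since $\f$ is balanced, $\delta=\int d_\alpha\,dx$ does not depend on $\alpha$.
Clearly $\delta\leq D_t(\f)$ and $\delta\leq M\|f_1\|^2$. If $\delta=0$ we take
$\h=\f$, so assume that $\delta>0$.

By (\ref{eq:2.2}), $d_\alpha$ can be approximated in $L^1$ by nonnegative
continuous functions with compact support in $\bigcup G_\omega$. These can in
turn be approximated by step functions on small cubes, each cube lying in some
$G_\omega$. After a normalization we obtain functions
\begin{equation}\label{eq:4.3}
\tilde d_\alpha=\sum_{l\in L_\alpha}\frac{m_l}{|Q_l|}{\bf 1}_{Q_l},\qquad
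\sum_{l\in L_\alpha}m_l=\delta,\qquad
\|\tilde d_\alpha-d_\alpha\|_{L^1}<\eta.
\end{equation}
Here $L_1,\dots,L_M$ are disjoint finite sets of positive integers, $m_l>0$, and
$Q_l\subset G_{\omega_l}$. For each $\alpha$ the boxes $Q_l$, $l\in L_\alpha$,
are disjoint. Let $L=L_1\cup\dots\cup L_M$.

The correction of $u_\alpha$ will send a beam out of each $Q_l$,
$l\in L_\alpha$. Every other function $u_\beta$ must send out a matching beam,
and we now provide the sources for these.

The open set $\bigcap_{l\in L}G_{\omega_l}$ is unbounded. Indeed, either it is
$\R^n$, or $n\geq2$ and it is the complement of finitely many cylinders with
bounded cross sections. Choose in this set disjoint boxes $R_1,\dots,R_{M-1}$
that do not meet any $Q_l$. For every $\nu$ and $\alpha$ cut $R_\nu$ into slabs
$R_{\nu l}$, $l\in L_\alpha$, of volumes $|R_\nu|m_l/\delta$. For
$l\in L_\alpha$ define
$$
Q_{\alpha l}=Q_l,\qquad
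Q_{\beta l}=R_{\nu l}\ \ \mbox{if}\ \ \beta\neq\alpha,\ \
\nu\equiv\beta-\alpha\ (\mbox{mod }M).
$$
Then $Q_{\beta l}\subset G_{\omega_l}$. The boxes $Q_{\beta l}$ are disjoint when
$\beta$ is fixed and $l$ varies, and also when $l$ is fixed and $\beta$ varies.
For every $\beta$,
\begin{equation}\label{eq:4.4}
\sum_{l\in L}\frac{m_l}{|Q_{\beta l}|}{\bf 1}_{Q_{\beta l}}
=\tilde d_\beta+\rho_0,\qquad
\rho_0=\delta\sum_{\nu=1}^{M-1}\frac{{\bf 1}_{R_\nu}}{|R_\nu|}.
\end{equation}

Let $S(\theta)=1$ if $\cos\theta\geq0$, and $S(\theta)=-1$ otherwise. Its
Fourier series is
$$
S(\theta)=\sum_{p\ {\rm odd}}c_pe^{ip\theta},\qquad\sum_p|c_p|^2=1.
$$
Write $\mbox{sgn}\,z=z/|z|$ for complex $z\neq0$, and $\mbox{sgn}\,0=1$. With
$q_{\beta l}=q_{Q_{\beta l}}$, put
$$
a_{\beta l}=i\,(\mbox{sgn}\,u_\beta)\Big(\frac{m_l}{|Q_{\beta l}|}\Big)^{1/2}
{\bf 1}_{Q_{\beta l}},
$$
\begin{equation}\label{eq:4.5}
w_\beta(x)=\sum_{l\in L}a_{\beta l}(x)\,
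S\big(2^lk\,\omega_l\cdot x+\lambda q_{\beta l}(x)\big),
\end{equation}
and define $h_\beta=f_\beta+U(-t)w_\beta$.

At every point $w_\beta$ is a real multiple of $i\,\mbox{sgn}\,u_\beta$, so
$\mbox{Re}\,(\overline{u_\beta}w_\beta)=0$. Since $S^2=1$, we get from
(\ref{eq:4.4})
\begin{equation}\label{eq:4.6}
|U(t)h_\beta|^2=|u_\beta|^2+|w_\beta|^2=\rho+\rho_0+(\tilde d_\beta-d_\beta).
\end{equation}
Thus, for all values of $k$ and $\lambda$,
\begin{equation}\label{eq:4.7}
\|h_\beta-f_\beta\|^2=M\delta,\qquad\|h_\beta\|^2=\|f_1\|^2+M\delta,\qquad
D_t(\h)\leq M^2\eta.
\end{equation}

\subsection{The densities at the other times}

We shall use the following form of the Riemann-Lebesgue lemma. Let $\Psi$ be
piecewise continuous and $2\pi$-periodic with mean value $\langle\Psi\rangle$,
let $b\in L^1(\R^n)$, let $\phi$ be real and measurable, and let $\xi\neq0$. Then
\begin{equation}\label{eq:4.8}
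\lim_{k\to\infty}\int b(x)\Psi(k\xi\cdot x+\phi(x))\,dx
=\langle\Psi\rangle\int b\,dx.
\end{equation}
For trigonometric polynomials this is the usual lemma. In general one reduces to
$b\geq0$ and real $\Psi$, and encloses $\Psi$ between trigonometric polynomials
with close mean values.

Choose $P$ so that $M\delta\sum_{|p|>P}|c_p|^2<\eta^2$. Truncating the Fourier
series in (\ref{eq:4.5}), we obtain a finite sum of beams
\begin{equation}\label{eq:4.9}
w^P_\beta=\sum_{l\in L}\ \sum_{|p|\leq P,\ p\ {\rm odd}}c_pz_{\beta lp},\qquad
z_{\beta lp}=e^{ik\xi_{lp}\cdot x}e^{ip\lambda q_{\beta l}}a_{\beta l},
\end{equation}
where $\xi_{lp}=2^lp\,\omega_l$. Denote by $J$ the number of pairs $(l,p)$ in
this sum. Since $p$ is odd, the vectors $\xi_{lp}$ are nonzero and pairwise
distinct. Apply (\ref{eq:4.8}) to
$\Psi=|S-\sum_{|p|\leq P}c_pe^{ip\theta}|^2$. For each fixed $\lambda$ and all
large $k$ it gives
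\begin{equation}\label{eq:4.10}
\|w_\beta-w^P_\beta\|<\eta.
\end{equation}

Let $t'\in E$, $t'\neq t$, and $W=U(t'-t)$. Let $c$ be the constant of Lemma
\ref{lma:3.1}, and let $g_{lp}$ be the function $g_\pm$ of that lemma for the
direction $\omega_l$ and the sign of $p$. These functions do not depend on
$\lambda$ or $k$. Apply Lemma \ref{lma:3.2} to $a=g_{lp}a_{\beta l}$ and
$\mu=p\lambda$. We can fix $\lambda$ so large that, for all $t',\beta,l,p$,
\begin{equation}\label{eq:4.11}
\Big\|\,\big|F_1(e^{ip\lambda q_{\beta l}}g_{lp}a_{\beta l})\big|
-m_l^{1/2}\Pi_{p\lambda}\Big\|<\eta/J.
\end{equation}
Next apply Lemma \ref{lma:3.1} to
$e^{ip\lambda q_{\beta l}}a_{\beta l}\in L^2(G_{\omega_l})$. Multiplication by
$e^{ik\xi_{lp}\cdot x}$ translates the Fourier transform. Hence for large $k$
\begin{equation}\label{eq:4.12}
\big\|\,|Wz_{\beta lp}|-\Gamma_{lp}\big\|<2\eta/J,\qquad
\Gamma_{lp}(x)=m_l^{1/2}|c|^{-n/2}\,\Pi_{p\lambda}\Big(\frac xc-k\xi_{lp}\Big).
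\end{equation}

The point of the construction is that $\Gamma_{lp}$ {\it does not depend on}
$\beta$. Its support is a cube of side $|cp\lambda|$ with a vertex at
$ck\xi_{lp}$. For large $k$ these $J$ cubes are disjoint, and their union
$\Sigma$ lies outside any prescribed ball. In particular we may assume that
$\|{\bf 1}_\Sigma Wu_\beta\|<\eta$ for all $\beta$. Put
$$
\zeta_\beta=\sum_{l,p}c_p\,\Gamma_{lp}\,\mbox{sgn}(Wz_{\beta lp}).
$$
By (\ref{eq:4.10}), (\ref{eq:4.12}) and $|c_p|\leq1$,
\begin{equation}\label{eq:4.13}
\|Ww_\beta-\zeta_\beta\|<3\eta,\qquad\mbox{supp}\,\zeta_\beta\subset\Sigma.
\end{equation}
Therefore $U(t')h_\beta=Wu_\beta+Ww_\beta$ is within distance $4\eta$ of
$y_\beta=(1-{\bf 1}_\Sigma)Wu_\beta+\zeta_\beta$. The supports being disjoint,
we have
$$
|y_\beta|^2=(1-{\bf 1}_\Sigma)\,|U(t')f_\beta|^2+\sum_{l,p}|c_p|^2\Gamma_{lp}^2.
$$
The last sum cancels in $|y_\alpha|^2-|y_\beta|^2$. Using (\ref{eq:2.4}) we
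conclude that
\begin{equation}\label{eq:4.14}
D_{t'}(\h)\leq D_{t'}(\f)+C\eta.
\end{equation}

\subsection{The inner products}

Since $\langle S\rangle=0$, formula (\ref{eq:4.8}) shows that $w_\beta\to0$
weakly as $k\to\infty$. So for large $k$ we have
$|(h_\beta-f_\beta,\varphi)|<\eta$ for $\varphi\in\mathcal K$, and
$|(w_\alpha,u_\beta)|<\eta$ for all $\alpha,\beta$.

Let $\alpha\neq\beta$. Then $(z_{\alpha lp},z_{\beta lp})=0$, because
$Q_{\alpha l}$ and $Q_{\beta l}$ are disjoint. If $(l,p)\neq(l',p')$, then
$(z_{\alpha lp},z_{\beta l'p'})\to0$ as $k\to\infty$, because
$\xi_{lp}\neq\xi_{l'p'}$. Together with (\ref{eq:4.10}) this gives, for large $k$,
$$
|(h_\alpha,h_\beta)-(f_\alpha,f_\beta)|\leq C\eta,\qquad\alpha\neq\beta.
$$
If $\f$ is orthogonal, we orthogonalize $\h$ by the Gram-Schmidt process and
rescale its members to their common norm given in (\ref{eq:4.7}). For small
$\eta$ this changes each $h_\alpha$ by at most $C\eta$. In either case
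(\ref{eq:2.4}), (\ref{eq:4.7}) and (\ref{eq:4.14}) prove Lemma \ref{lma:4.1} if
$\eta$ is small enough. \qed

\subsection{The iteration}

Let $E=\{t_1,\dots,t_N\}$, and continue the sequence periodically:
$t_{m+N}=t_m$. Put $\e_m=4^{-m}\e_0$ and $\f^{(0)}=\f$. For $m\geq1$ let
$\f^{(m)}$ be obtained from $\f^{(m-1)}$ by Lemma \ref{lma:4.1}, with $t=t_m$
and with $\e_m$ in place of $\e$. By (\ref{eq:4.1}),
$$
D_{t_m}(\f^{(m-1)})\leq D_{t_m}(\f)+\e_0,\qquad m\leq N.
$$
For $m>N$ the time $t_m$ was already treated at step $m-N$, so
$$
D_{t_m}(\f^{(m-1)})\leq\e_{m-N}+\dots+\e_{m-1}\leq2\cdot4^{N-m}\e_0.
$$
Now (\ref{eq:4.2}) yields
$$
\sum_{m=1}^\infty\|f^{(m)}_\alpha-f^{(m-1)}_\alpha\|
\leq\sum_{t\in E}\big(MD_t(\f)\big)^{1/2}+(N+2)(M\e_0)^{1/2}+\e_0.
$$
Thus $\f^{(m)}$ converges in $L^2$ to a system $\h$, which satisfies
(\ref{eq:2.5}) and (\ref{eq:2.6}) if $\e_0$ is small. The limit is balanced,
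$\|h_1\|\geq\|f_1\|$, and it is orthogonal if $\f$ is. For each $j$ we have
$D_{t_j}(\f^{(m)})\leq\e_m$ whenever $m\equiv j\ (\mbox{mod }N)$. By continuity
$D_{t_j}(\h)=0$. This proves Theorem \ref{theo:2.4}. \qed

\section{The proof of the non-uniqueness}

\subsection{Orthonormal systems}

Apply Theorem \ref{theo:2.4} to any orthonormal system of $M\geq2$ functions.
The result is an orthogonal system, indistinguishable on $E$, whose members have
the same nonzero norm. Dividing by this norm we obtain Theorem \ref{theo:2.1}.
\qed

\medskip
{\bf Remark 5.1.}
One cannot take $M=\infty$ in case (I) if $E$ contains two points $t_1,t_2$ that
are not congruent modulo $\pi$. Indeed, by subsection 3.1 there is a fixed
function $g$, $|g|=1$, such that the functions $gU(t_1)f_\alpha$ have a common
modulus, and so do their Fourier transforms. By the Kolmogorov-Riesz theorem
they form a relatively compact set.

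\medskip
{\bf Remark 5.2.}
In case (II) with $A=0$ and $\Omega=\emptyset$, one can also require in Theorem
\ref{theo:2.1} that the momentum densities $|\hat f_\alpha|^2$ coincide. To see
this, adjoin $F_1$ to the operators $U(t)$, $t\in E$. The arguments of \S4 need
only (\ref{eq:3.1}) for $W=F_1U(-t)$ and for $W=U(t)F_1^{-1}$. For the first
operator it follows from (\ref{eq:3.2}), with $c=1$ and $g_\pm=1$. For the
second, $F_1^{-1}(e^{ik\omega\cdot x}w)$ is a translate of a fixed function by
$-k\omega$. By Duhamel's formula we may replace $U(t)$ by $e^{it\Delta}$ as
$|k|\to\infty$, and (\ref{eq:3.1}) holds with $c=-1$ and $g_\pm=e^{-it|x|^2}$.

\subsection{Smooth initial states}

We prove Theorem \ref{theo:2.2}. Adding to the $f_\alpha$ suitable functions in
$C_0^\infty(X)$ supported in $|x|>R$, we may assume that $\f$ is balanced.

We claim that for a balanced system in $C_0^\infty(X)$ and any $R'$, the
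conclusions (\ref{eq:4.1}), (\ref{eq:4.2}) can be achieved by a balanced system
$\h$ in $C_0^\infty(X)$ with $h_\alpha=f_\alpha$ for $|x|\leq R'$. By the
assumption on $E$, we may include $t'=0$ among the times considered in
subsection 4.2. Then (\ref{eq:4.13}) shows that, for large $k$, the correction
$U(-t)w_\beta$ is within distance $4\eta$ of a function
$\varphi_\beta\in C_0^\infty(X)$ vanishing for $|x|\leq R'$. By (\ref{eq:4.7}),
the numbers $\|f_\beta+\varphi_\beta\|^2$ differ from each other by at most
$C\eta$. We make them equal by adding functions in $C_0^\infty(X)$ of norm at
most $C\eta^{1/2}$, supported outside the ball $|x|\leq R'$ and outside all the
previous supports. The new system differs from that of subsection 4.1 by at most
$C\eta^{1/2}$, and the claim follows.

Carry out the iteration of subsection 4.4 with $R'=R+m$ at step $m$. The limit
is indistinguishable on $E$ and equals $\f$ for $|x|<R$. Only finitely many
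corrections are nonzero in any given ball, so the limit is smooth. \qed

\subsection{Cantor sets of states and of times}

We prove Theorem \ref{theo:2.3}. We construct by induction finite sets
$E_0\subset E_1\subset\dots$ and unit vectors $f_\sigma$, $\sigma\in\{0,1\}^m$,
that are pairwise non-proportional and indistinguishable on $E_m$. For $m=0$ we
take the single vector $f$, and we put $r_0=\e/2$. When stage $m\geq1$ is
complete, we choose $0<r_m\leq r_{m-1}/2$ so that
\begin{equation}\label{eq:5.1}
\|f_\sigma-zf_{\sigma'}\|\geq8r_m\qquad\mbox{for }\sigma\neq\sigma',\ |z|=1.
\end{equation}

To pass from $m$ to $m+1$, replace each $f_\sigma$ by two nearby unit vectors
$v_{\sigma0},v_{\sigma1}$, so that the $2^{m+1}$ new vectors are pairwise
non-proportional. Form $E_{m+1}$ by adding, next to each point of $E_m$, one new
point at distance less than $2^{-m}$. By the continuity of (\ref{eq:2.3}), all
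$D_t({\bf v})$, $t\in E_{m+1}$, are as small as we wish when these displacements
are small.

Apply Theorem \ref{theo:2.4} to ${\bf v}$, taking for $\mathcal K$ the set of its
members. We obtain a system $\h$, indistinguishable on $E_{m+1}$, with
$\|h_{\sigma j}-f_\sigma\|\leq r_m/2$ for $j=0,1$. By (\ref{eq:2.6}) we can also
make the matrix $(h_\alpha,v_\beta)$ arbitrarily close to the Gram matrix of
${\bf v}$. Then its principal minors of order two are nonzero, so no two of the
$h_\alpha$ are proportional. Normalizing, we get the vectors $f_{\sigma j}$ of
stage $m+1$, with
$$
\|f_{\sigma j}-f_\sigma\|\leq r_m.
$$

Along each infinite binary sequence these vectors converge to a unit vector. The
limit lies within distance $2r_m$ of its ancestor at stage $m$, and in
particular within distance $\e$ of $f$. By (\ref{eq:5.1}), different sequences
give non-proportional limits. The limits form a continuous injective image of
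$\{0,1\}^{\bf N}$, that is, a Cantor set. They are indistinguishable on every
$E_m$, and hence, by continuity in $t$, on $E=\overline{\bigcup E_m}$. This set
is compact and has no isolated points. \qed

\medskip
{\bf Remark 5.3.}
The functions $\Gamma_{lp}$ in (\ref{eq:4.12}) do not depend on $A$ or $V$.
Therefore the proof of Theorem \ref{theo:2.4}, apart from the statement on
orthogonality, remains valid when each $f_\alpha$ evolves under its own
Hamiltonian $H_\alpha$ of class (II), the obstacle being the same. In particular,
for any two Aharonov-Bohm fluxes and any finite set of times there are
normalized initial states whose densities agree at all these times. This is
consistent with [E], where the incoming beams are known.

\medskip
{\bf Remark 5.4.}
Our construction gives no bound on the energy of the states. We do not know
whether Theorem \ref{theo:2.1} holds for all finite $E$ within the Schwartz
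class. Nor do we decide Wright's conjecture (see [V]) that the position and
momentum densities, together with $|Wf|^2$ for some unitary operator $W$,
determine the state. Theorem \ref{theo:2.1} and Remark 5.2 show that $W$ cannot
be a fractional Fourier transform or a propagator with a decaying electric
potential, even if finitely many operators from one such group are used.

\end{document}
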